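\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Explicit barriers for the Bramson correction\\
and convergence to the critical wave on $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

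\begin{abstract}
We give a short proof of Hu's theorems on the Fisher--KPP equation on
$\Z^d$ with finitely supported data: the logarithmic delay and bounded
width of the front along the coordinate axes, and convergence to the
critical wave on half-tubes. The upper and lower solutions come from one
explicit formula, with two choices of sign. They are verified by a
single Taylor expansion, using a classical recurrence for the lattice
heat kernel. The same computation locates the front up to a bounded
error in all directions at once.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $d\geq2$, and let $u$ solve
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 u_t&=\Delta u+f(u), && t>0,\quad x\in\Z^d,\\
 u(0,x)&=u_0(x), && x\in\Z^d,
\end{aligned}
\right.
\end{equation}
where $\Delta\phi(x)=\sum_h(\phi(x+h)-\phi(x))$. The index $h$ always
runs over the $2d$ unit vectors $\pm e_1,\ldots,\pm e_d$. Throughout the
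paper the reaction is of KPP type,
\begin{equation}\label{eq:kpp}
\begin{gathered}
 f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad a:=f'(0)>0,\qquad f'(1)<0,\\
 0<f(s)\leq as\qquad(0<s<1),
\end{gathered}
\end{equation}
and the datum is localized:
\begin{equation}\label{eq:u0}
 0\leq u_0\leq1,\qquad u_0\not\equiv0,\qquad \supp u_0\text{ is finite}.
\end{equation}

The logarithmic delay on $\R$ is due to Bramson \cite{Bramson}. A proof
by comparison with a linear Dirichlet problem was found by Hamel, Nolen,
Roquejoffre and Ryzhik \cite{HNRR}. The problem in $\R^d$ was treated by
G\"artner \cite{Gartner} and later in \cite{Ducrot,RRR}, and Shabani
\cite{Shabani} found the direction-dependent delay in periodic media.
For nonlocal diffusion on $\R$, see Graham \cite{Graham}. A
multidimensional result of Roquejoffre and Zhang for smooth dispersal
kernels is reported in \cite[Section~1]{HuWang}; we know it only from
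that account. For first-passage times of branching random walks, see
\cite{BlanchetZhang}.

On $\Z$, the delay and the convergence to critical waves were proved by
Besse, Faye, Roquejoffre and Zhang \cite{BFRZ} from a refined expansion
of the Green function. Hu \cite{Hu} obtained both results along the
coordinate axes of $\Z^d$, together with an upper bound in the other
directions. His upper bound rests on the decay of a weighted mass and on
survival estimates for stopped random walks. His lower bound uses a
third-order Fourier expansion, log-concavity of the kernel, and a chain
of auxiliary one-dimensional problems. Hu and Wang \cite{HuWang}
extended these results to a class of periodic reactions, again with a
lower bound along the axes. Here we prove the main theorems of \cite{Hu}
without any of these tools.

Write $x=(j,y)\in\Z\times\Z^{d-1}$, and put
\begin{equation}\label{eq:speed}
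 c_*:=\min_{\lambda>0}\frac{2(\cosh\lambda-1)+a}{\lambda},\qquad
 \kappa:=\frac d2+1,\qquad
 m_d(t):=c_*t-\frac{\kappa}{\lambda_*}\log t,
\end{equation}
where $\lambda_*$ is the minimizer. For $0<\theta<1$, let
$R_\theta(t):=\sup\{j\in\Z:u(t,je_1)\geq\theta\}$. The first result is
\cite[Theorem~1.1]{Hu}.

\begin{theorem}\label{thm:axis}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. For each $\theta\in(0,1)$,
\begin{equation}\label{eq:bramson}
 R_\theta(t)=c_*t-\frac{d+2}{2\lambda_*}\log t+O(1)\qquad(t\to\infty).
\end{equation}
For each $\varepsilon\in(0,1/2)$ there is $C_\varepsilon>0$ such that,
for all large $t$,
\begin{equation}\label{eq:width}
 \inf_{0\leq j\leq m_d(t)-C_\varepsilon}u(t,je_1)\geq1-\varepsilon,
 \qquad
 \sup_{j\geq m_d(t)+C_\varepsilon}u(t,je_1)<\varepsilon.
\end{equation}
\end{theorem}

The critical wave is a $C^1$ solution $\phi:\R\to(0,1)$ of
\begin{equation}\label{eq:wave}
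\left\{
\begin{aligned}
 -c_*\phi'(s)&=\phi(s-1)-2\phi(s)+\phi(s+1)+f(\phi(s)),\\
 \phi(-\infty)&=1,\qquad\phi(+\infty)=0.
\end{aligned}
\right.
\end{equation}
Under \eqref{eq:kpp}, such a solution exists, is strictly decreasing,
and is unique up to translation \cite{ChenGuo,ChenFuGuo}. We write
$\phi_*$ for the one with $\phi_*(0)=1/2$. These facts, also taken as
known in \cite{Hu}, are the only results we quote without proof. They
enter only the next theorem, which is \cite[Theorem~1.2]{Hu}.

\begin{theorem}\label{thm:profile}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. There is a bounded function
$\zeta:[2,\infty)\to\R$ such that, for all $\rho\geq0$ and $S>0$,
\begin{gather}
 \lim_{t\to\infty}\ \sup_{j\geq0,\ |y|\leq\rho}
 \bigl|u(t,j,y)-\phi_*(j-m_d(t)+\zeta(t))\bigr|=0,\label{eq:tube}\\
 \lim_{t\to\infty}\ \sup_{|s|\leq S}|\zeta(t+s)-\zeta(t)|=0.
 \label{eq:slow}
\end{gather}
If $t_n\to\infty$, $j_n\in\Z_{\geq0}$ and
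$u(t_n,j_n,0)\to\theta\in(0,1)$, then
\begin{equation}\label{eq:level}
 u(t_n+s,j_n+k,y)\to\phi_*\bigl(k-c_*s+\phi_*^{-1}(\theta)\bigr)
\end{equation}
uniformly for $(s,k,y)$ in bounded subsets of $\R\times\Z^d$. The same
conclusions hold along every signed coordinate axis, with a phase that
may depend on the axis.
\end{theorem}

We derive both theorems from one pointwise estimate. Let
$H_0(p):=2\sum_k(\cosh p_k-1)$, with Legendre transform
\begin{equation}\label{eq:I}
 I(v):=\sup_{p\in\R^d}\bigl(p\cdot v-H_0(p)\bigr)
 =\sum_{k=1}^d\Bigl[v_k\arsinh\frac{v_k}2-\sqrt{4+v_k^2}+2\Bigr].
\end{equation}
With $s_+:=\max\{s,0\}$, define
\begin{equation}\label{eq:r}
 r(t,x):=tI(x/t)-at+\kappa\log t,\qquad
 \omega(s):=(1+s_+)\ee^{-s_+}.
\end{equation}

\begin{theorem}\label{thm:two-sided}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. There are $C,T\geq1$ such that,
for $t\geq T$, $x\in\Z^d$ and $r=r(t,x)$,
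\begin{align}
 u(t,x)&\leq C\,\omega(\min\{r,t\}),\label{eq:upper}\\
 u(t,x)&\geq C^{-1}\omega(r)\qquad\text{if }r\leq t/4.\label{eq:lower}
\end{align}
Moreover,
\begin{equation}\label{eq:rear}
 \lim_{M\to\infty}\ \inf\{u(t,x):t\geq T,\ r(t,x)\leq-M\}=1.
\end{equation}
\end{theorem}

Thus the front is the surface $r=0$, and the axes play no special role.
For a unit vector $e\in\R^d$, let $w_*(e)>0$ solve $I(w_*(e)e)=a$, and
put
\[
 v_e:=w_*(e)e,\qquad p_e:=\nabla I(v_e),\qquad\alpha_e:=p_e\cdot e,
 \qquad m(t,e):=w_*(e)t-\frac{\kappa}{\alpha_e}\log t.
\]

\begin{corollary}\label{cor:directions}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. Given $\varepsilon>0$ and
$\rho\geq0$, there are $\Lambda,T_1>0$ such that, whenever $t\geq T_1$,
$|e|=1$, $s\geq0$, $x\in\Z^d$ and $|x-se|\leq\rho$,
\[
 u(t,x)\geq1-\varepsilon\quad\text{if }s\leq m(t,e)-\Lambda,\qquad
 u(t,x)\leq\varepsilon\quad\text{if }s\geq m(t,e)+\Lambda.
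\]
\end{corollary}

Theorem~\ref{thm:axis} is the case $e=e_1$. Off the axes, the lower bound
in Corollary~\ref{cor:directions} was left open in
\cite[Section~9]{Hu}.

To describe the proof, let $P$ be the lattice heat kernel and
$g:=t^{-1}\ee^{at}P$. Then $g$ is comparable to $\ee^{-r}$ where
$r\leq t$. We compare $u$ with constant multiples of
\begin{equation}\label{eq:ansatz}
 U^\pm=g\cdot\Bigl[r\pm\Bigl(A\log r-\frac r{t^{1/4}}
                     +\frac{2r^2}t\Bigr)\Bigr].
\end{equation}
Because of the exact identity $\sum_hhP(t,x+h)=-(x/t)P(t,x)$, the
quantity $g^{-1}(\partial_t-\Delta-a)(g\psi)$ equals
$\psi_t+(x\cdot\nabla\psi-\psi)/t$ up to second derivatives of $\psi$. By
Euler's relation, this expression vanishes when $\psi$ is homogeneous of
degree one in $(t,x)$. The function $r$ is homogeneous apart from the
term $\kappa\log t$, so the choice $\psi=r$ leaves an error
$O(t^{-1}\log t)$. The term $A\log r$ absorbs this error for
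$r\leq t^{1/3}$, and the term $rt^{-1/4}$ absorbs it for
$r\geq t^{1/3}$. The last term only serves to make $U^-$ negative far
ahead of the front.

Several ingredients are borrowed. The two facts about $P$ in
Section~\ref{sec:kernel} are the recurrence and the uniform asymptotics
of modified Bessel functions \cite[Sections~10.29 and~10.41]{NIST}; such
facts are applied to the linearized KPP equation on trees in
\cite{AMPP}. Division by $P$ is the Doob transform that produces the
random walk bridge, and $r/t$ is the ballot-type factor familiar from
\cite{Bramson}. A concave corrector is paired with a slowly varying
amplitude in the upper barrier of \cite[Section~2]{BFRZ}, where the
device is traced to Roquejoffre and to Fife and McLeod. The passage from
localization to convergence follows the scheme of \cite{HNRR,Hu}, with a
Liouville theorem proved by sliding as in
\cite[Theorem~3.5]{BerestyckiHamel} and \cite[Lemma~8.2]{Hu}. What we add
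is the pair \eqref{eq:ansatz}, and a telescoping estimate that removes
the compactness arguments from the sliding step.

Sections~\ref{sec:preliminaries} and~\ref{sec:kernel} contain the
elementary facts we need. Section~\ref{sec:barriers} verifies
\eqref{eq:ansatz}, and Section~\ref{sec:bounds} deduces
Theorem~\ref{thm:two-sided}, Corollary~\ref{cor:directions} and
Theorem~\ref{thm:axis}. Theorem~\ref{thm:profile} is proved in
Section~\ref{sec:profiles}. Section~\ref{sec:weighted}, which is not
needed for these results, recovers the weighted estimates of
\cite[Theorem~1.3]{Hu}.

\section{Preliminaries}\label{sec:preliminaries}

The letters $c,C$ denote positive constants that may change from line to
line and never depend on $t$, $x$ or $e$. The function $\omega$ is
nonincreasing, and for $b\geq0$,
\begin{equation}\label{eq:omega}
 \omega(s-b)\leq\ee^b\omega(s)\quad(s\in\R),\qquad
 \omega(s+b)\leq\omega(b)\omega(s)\quad(s\geq0).
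\end{equation}
The operator $\mathcal S:=\Delta+2d$ sums the neighboring values. It
preserves order and has norm $2d$ on $\ell^\infty(\Z^d)$. The heat kernel
is
\[
 P(t,\cdot):=\ee^{t\Delta}\1_{\{0\}}
 =\ee^{-2dt}\sum_{n\geq0}\frac{t^n}{n!}\mathcal S^n\1_{\{0\}},
\]
and it is strictly positive for $t>0$.

\begin{lemma}\label{lem:max}
Let $K\in\R$, and let $w:[t_0,t_1]\times\Z^d\to\R$ be bounded above and
Lipschitz in time at each site. Suppose that $w_t\leq\Delta w+Kw$ almost
everywhere on $\{w>0\}$. Then
$w(t)\leq\ee^{(t-t_0)(\Delta+K)}w_+(t_0)$ for $t_0\leq t\leq t_1$.
\end{lemma}

\begin{proof}
Where $w>0$, we have $\Delta w\leq\Delta w_+$. Where $w\leq0$, we have
$\partial_tw_+=0\leq\Delta w_+$ almost everywhere. Hence
$\partial_tw_+\leq\Delta w_+ +Kw_+$ almost everywhere, and the bounded
function $z:=\ee^{(2d-K)(t-t_0)}w_+$ satisfies
$z(t)\leq z(t_0)+\int_{t_0}^t\mathcal Sz(s)\,\dd s$. Iterating this
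inequality gives $z(t)\leq\ee^{(t-t_0)\mathcal S}z(t_0)$.
\end{proof}

Extend $f$ by zero outside $[0,1]$, and let $L_f$ be its Lipschitz
constant. Then \eqref{eq:main} is a globally Lipschitz differential
equation in $\ell^\infty(\Z^d)$ and has a unique global solution.
Lemma~\ref{lem:max}, applied to a difference with $K=L_f$, is the
comparison principle; in particular $0\leq u\leq1$. With $w=u$ and $K=a$
it gives
\begin{equation}\label{eq:linear}
 u(t)\leq\ee^{at}\ee^{t\Delta}u_0.
\end{equation}
If $D\geq0$ is the difference of two solutions with values in $[0,1]$,
then $D_t\geq\Delta D-L_fD$. The lemma, applied to
$\ee^{(t-s)(\Delta-L_f)}D(s)-D(t)$ with $K=-L_f$, yields
\begin{equation}\label{eq:positivity}
 D(t,x)\geq\ee^{-L_f(t-s)}P(t-s,x-x')\,D(s,x')
 \qquad(t>s,\ x,x'\in\Z^d).
\end{equation}
The choices $D=u$ and $D=1-u$ show that $0<u<1$ for $t>0$.

The next lemma is the hair-trigger effect of Aronson and Weinberger
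\cite{AW}.

\begin{lemma}\label{lem:trigger}
For each $\eta\in(0,1]$ there is a function $\mu:[0,\infty)\to(0,1]$ with
$\inf\mu>0$ and $\mu(+\infty)=1$ such that $u(s,x)\geq\eta$ implies
$u(t,x)\geq\mu(t-s)$ for all $t\geq s$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{eq:main} with datum $\eta\1_{\{0\}}$, and put
$\mu(t):=v(t,0)$. The implication follows by comparison. Since $\mu$ is
continuous and positive, it remains to find its limit.

Fix $\theta\in(0,1)$. Choose $b>0$ with $f(s)\geq2bs$ on $[0,\theta]$,
and an integer $N\geq1$ with $2d(1-\cos\frac\pi{2N})\leq b$. Let
$\varphi(x):=\prod_k\cos\frac{\pi x_k}{2N}$ if $\max_k|x_k|<N$, and
$\varphi(x):=0$ otherwise. Where $\varphi>0$ we have
$-\Delta\varphi=2d(1-\cos\frac\pi{2N})\varphi\leq b\varphi$. There, for
almost every $t$, the function
$z:=\min\{\theta,\varepsilon\ee^{bt}\}\varphi$ satisfies
$z_t-\Delta z\leq2bz\leq f(z)$. For small $\varepsilon>0$ we have
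$z(1)\leq v(1)$, so Lemma~\ref{lem:max} gives $z\leq v$ for $t\geq1$.
Hence $\mu(t)\geq\theta$ for all large $t$.
\end{proof}

We now record the properties of $r$, regarded as a smooth function on
$[1,\infty)\times\R^d$. By \eqref{eq:I},
\[
 \partial_kI(v)=\arsinh(v_k/2),\qquad
 D^2I(v)=\diag\bigl((4+v_k^2)^{-1/2}\bigr).
\]
Thus $I$ is convex, has compact sublevel sets, and increases strictly
from $0$ to $\infty$ along each ray from the origin. Convexity and
$I(0)=0$ give
\begin{equation}\label{eq:convex}
 I(v)\leq v\cdot\nabla I(v).
\end{equation}
Fix $B$ so large that $|v|$, $|\nabla I(v)|+1$ and
$|I(v)-v\cdot\nabla I(v)-a|+\kappa$ are at most $B$ on $\{I\leq a+1\}$.
Since $\alpha_ew_*(e)\geq a$ by \eqref{eq:convex}, both $\alpha_e$ and
$w_*(e)$ lie in $[a/B,B]$.

\begin{lemma}\label{lem:r}
Let $t\geq1$ and $x\in\R^d$, and put $\delta_h:=r(t,x+h)-r(t,x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
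\item One has $|\delta_h-h\cdot\nabla r|\leq1/t$ and
$t\,r_t+x\cdot\nabla r=r-\kappa\log t+\kappa$.
\item If $r(t,x)\leq t$, then $|x|/t$, $|r_t|$, $|\nabla r|$ and
$|\delta_h|$ are at most $B$. Hence $\bar r:=\min\{r,t\}$ is
$B$-Lipschitz in each of the variables $t$ and $x$.
\item As $t\to\infty$, $r(t,m(t,e)e+z)=p_e\cdot z+o(1)$, uniformly for
$|e|=1$ and bounded $z\in\R^d$.
\item One has $p_{e_1}=\lambda_*e_1$ and $m(t,e_1)=m_d(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $v=x/t$,
\[
 r_t=I(v)-v\cdot\nabla I(v)-a+\frac\kappa t,\qquad
 \nabla r=\nabla I(v),\qquad 0\leq D^2r\leq\frac1{2t}\,\mathrm{Id}.
\]
This gives (i). It also gives (ii), because $r\leq t$ implies
$I(v)\leq a+1$. Taylor's formula at $tv_e$ reads
\begin{equation}\label{eq:tangent}
 r(t,x)=p_e\cdot(x-tv_e)+\kappa\log t+E,\qquad
 0\leq E\leq\frac{|x-tv_e|^2}{4t}.
\end{equation}
Taking $x-tv_e=z-(\kappa/\alpha_e)(\log t)e$ proves (iii). By
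\eqref{eq:speed}, $c_*\lambda-2(\cosh\lambda-1)\leq a$ for all
$\lambda\in\R$, with equality at $\lambda_*$. So for $v=c_*e_1$ the
supremum in \eqref{eq:I} equals $a$ and is attained at $\lambda_*e_1$.
The maximizer in \eqref{eq:I} is $\nabla I(v)$, and (iv) follows.
\end{proof}

\section{Kernel estimates}\label{sec:kernel}

Recall that $g=t^{-1}\ee^{at}P$, so that $(\partial_t-\Delta-a)g=-g/t$.

\begin{lemma}\label{lem:kernel}
For $t>0$ and $x\in\Z^d$,
\begin{equation}\label{eq:recurrence}
 \sum_hh\,P(t,x+h)=-\frac xt\,P(t,x).
\end{equation}
Moreover, there is $T_0\geq1$ such that, for $t\geq T_0$,
\begin{equation}\label{eq:g}
 g\leq C\ee^{-r}\quad\text{on }\Z^d,\qquad
 g\geq c\,\ee^{-r}\quad\text{for }|x|\leq Bt+1.
\end{equation}
\end{lemma}

\begin{proof}
The series defining $P$ gives
\begin{equation}\label{eq:generating}
 \sum_xP(t,x)\ee^{p\cdot x}=\ee^{tH_0(p)}\qquad(p\in\mathbb C^d).
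\end{equation}
Differentiation in $p_k$ multiplies the right-hand side by
$t(\ee^{p_k}-\ee^{-p_k})$. Comparing coefficients, we get
$x_kP(t,x)=t\,(P(t,x-e_k)-P(t,x+e_k))$, which is \eqref{eq:recurrence}.

Next take $p=\nabla I(x/t)$. Then $2t\sinh p_k=x_k$ and
$p\cdot x-tH_0(p)=tI(x/t)$. Put
$\sigma_k:=2t\cosh p_k=(4t^2+x_k^2)^{1/2}$. Fourier inversion of
\eqref{eq:generating} on $p+\ii[-\pi,\pi]^d$ yields
\[
 \ee^{tI(x/t)}P(t,x)=\prod_{k=1}^d\frac1{2\pi}\int_{-\pi}^{\pi}
 \exp\bigl(-\sigma_k(1-\cos\xi)+\ii x_k(\sin\xi-\xi)\bigr)\,\dd\xi.
\]
Substitute $\xi=\eta/\sqrt{\sigma_k}$. The integrand has modulus at most
$\ee^{-2\eta^2/\pi^2}$. Since $\sigma_k\geq\max\{2t,|x_k|\}$, its exponent
is $-\eta^2/2+O(\eta^4/t+|\eta|^3/\sqrt t)$. By dominated convergence,
the $k$th factor is $(1+o(1))(2\pi\sigma_k)^{-1/2}$ as $t\to\infty$,
uniformly in $x$. Now \eqref{eq:g} follows, because
$g\ee^r=t^{d/2}\ee^{tI(x/t)}P$, and $\sigma_k\leq Ct$ when
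$|x|\leq Bt+1$.
\end{proof}

\section{Upper and lower solutions}\label{sec:barriers}

Put $r_0:=B+2$ and $A:=3r_0$. Fix $r_1>r_0$ such that $A\log r\leq r/4$
for all $r\geq r_1$. Treating $r$ for the moment as an independent
variable, define
\[
 F^\pm(t,r):=r\pm\Bigl(A\log r-\frac r{t^{1/4}}+\frac{2r^2}t\Bigr)
 \qquad(t\geq16,\ r\geq2),
\]
and $F^\pm(t,r):=F^\pm(t,2)$ for $r<2$. Since $t^{-1/4}\leq1/2$ and
$A\log2>3r_0/2$, we have
\begin{equation}\label{eq:F}
\begin{aligned}
 &F^+\geq\max\{1,r/2\}\ \text{ for all }r,
 &\qquad&|F^\pm|\leq Cr\ \text{ if }2\leq r\leq t,\\
 &F^-\leq0\ \text{ if }r\leq r_0\text{ or }r\geq t,
 &&F^-\geq r/4\ \text{ if }r_1\leq r\leq t/4.
\end{aligned}
\end{equation}
Set $U^\pm(t,x):=g(t,x)F^\pm(t,r(t,x))$.

\begin{proposition}\label{prop:barriers}
There are $\gamma>0$ and $T\geq\max\{T_0,16,4r_1\}$ such that
\[
 \pm(\partial_t-\Delta-a)U^\pm\geq\frac{\gamma g}{r^2}
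 \qquad\text{in }\ \Omega:=\{(t,x)\in[T,\infty)\times\Z^d:
                      r_0<r(t,x)<t\}.
\]
\end{proposition}

\begin{proof}
Let $t$ be large and $r_0<r=r(t,x)<t$. All constants below depend only on
$d$ and $a$. Put $q_h:=P(t,x+h)/P(t,x)$. By Lemma~\ref{lem:r}(ii) and
\eqref{eq:g}, we have $|\delta_h|\leq B$ and $c\leq q_h\leq C$. Identity
\eqref{eq:recurrence} says that $\sum_hq_hh=-x/t$. Hence, by
Lemma~\ref{lem:r}(i),
\begin{equation}\label{eq:drift}
 r_t-\sum_hq_h\delta_h=r_t+\frac xt\cdot\nabla r+O\Bigl(\frac1t\Bigr)
 =\frac rt+O\Bigl(\frac{\log t}t\Bigr).
\end{equation}
Since $r>0$ and $t$ is large, $I(x/t)\geq a/2$, and \eqref{eq:convex}
gives $|\nabla r|\geq a/(2B)$. As
$\sum_h\delta_h^2=2|\nabla r|^2+O(1/t)$, it follows that
\begin{equation}\label{eq:variance}
 c\leq\sum_hq_h\delta_h^2\leq C.
\end{equation}

Write $F=F^\pm$, and let $F_t,F_r,F_{rr}$ be its partial derivatives. The
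product rule and $(\partial_t-\Delta-a)g=-g/t$ give
\[
 \frac{(\partial_t-\Delta-a)U^\pm}g
 =F_t+F_r\,r_t-\frac Ft-\sum_hq_h\bigl(F(t,r+\delta_h)-F(t,r)\bigr).
\]
Because $r>B+2$, each $r+\delta_h$ lies in $[2,2r]$. By Taylor's formula
the last bracket equals $F_r\delta_h+\frac12F_{rr}(t,s_h)\delta_h^2$ for
some $s_h\in[2,2r]$. Also $|F_r(t,r)|\leq A+6$, since $2\leq r\leq t$.
Thus \eqref{eq:drift} gives
\begin{equation}\label{eq:residual}
 \frac{(\partial_t-\Delta-a)U^\pm}g
 =F_t+\frac{rF_r-F}t-\frac12\sum_hq_h\delta_h^2F_{rr}(t,s_h)
  +O\Bigl(\frac{\log t}t\Bigr).
\end{equation}
Direct differentiation shows that
\[
 \pm\Bigl(F_t+\frac{rF_r-F}t\Bigr)=\frac r{4t^{5/4}}+\frac{A(1-\log r)}t,
 \qquad
 \mp F_{rr}(t,s_h)=\frac A{s_h^2}-\frac4t\geq\frac A{4r^2}-\frac4t.
\]
Insert these in \eqref{eq:residual}, and use \eqref{eq:variance} and
$\log r\leq\log t$. For some $\gamma>0$ we obtain
\[
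 \pm\frac{(\partial_t-\Delta-a)U^\pm}g
 \geq\frac{2\gamma}{r^2}+\frac r{4t^{5/4}}-C\,\frac{\log t}t.
\]
If $r\leq t^{1/3}$, then $\gamma r^{-2}\geq\gamma t^{-2/3}$. If
$r\geq t^{1/3}$, then $rt^{-5/4}\geq t^{-11/12}$. In both cases
$\gamma r^{-2}+\frac14rt^{-5/4}\geq Ct^{-1}\log t$ for $t\geq T$,
provided $T$ is large.
\end{proof}

\section{Bounds in every direction}\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
Take $T$ from Proposition~\ref{prop:barriers}, and let $t\geq T$.

\emph{Upper bound.} Put $\widetilde u(t):=u(t-T)$. Since $u_0$ has finite
support, $u_0\leq C\ee^{aT}P(T,\cdot)$. Hence \eqref{eq:linear} gives
\begin{equation}\label{eq:crude}
 \widetilde u\leq C\ee^{at}P=Ctg.
\end{equation}
For a large constant $M$, the inequality $\widetilde u\leq MU^+$ holds in
each of the following cases:
\begin{itemize}[nosep]
\item at $t=T$, by \eqref{eq:crude} and $F^+\geq1$;
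\item where $r\geq t$, by \eqref{eq:crude} and $F^+\geq r/2$;
\item where $r\leq r_0$, because $\widetilde u\leq1$ and
$U^+\geq g\geq c\,\ee^{-r_0}$ by \eqref{eq:g}.
\end{itemize}
So $w:=\widetilde u-MU^+\leq1$ can be positive only in $\Omega$. There
$w_t\leq\Delta w+aw$, by Proposition~\ref{prop:barriers} and
$f(s)\leq as$. Lemma~\ref{lem:max} gives $w\leq0$. By \eqref{eq:g} and
\eqref{eq:F}, we conclude that $\widetilde u\leq C\omega(r)$ in $\Omega$.
This bound is trivial where $r\leq r_0$, and it follows from
\eqref{eq:crude} and \eqref{eq:g} where $r\geq t$. Therefore
\begin{equation}\label{eq:shifted}
 u(s,x)\leq C\,\omega(r(s+T,x))\qquad(s\geq0,\ x\in\Z^d).
\end{equation}
By Lemma~\ref{lem:r}(ii), $r(t+T,x)\geq\bar r(t+T,x)\geq\bar r(t,x)-BT$.
With \eqref{eq:omega}, this proves \eqref{eq:upper}.

\emph{Lower bound ahead of the front.} Choose $C_f>0$ with
$f(s)\geq as-C_fs^2$ on $[0,1]$, and put
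$\underline u:=\varepsilon U^-$. By \eqref{eq:F}, $\underline u$ can be
positive only in $\Omega$, and there
$|\underline u|\leq C\varepsilon gr\leq C\varepsilon r\ee^{-r}$. Since
$r^4\ee^{-r}$ is bounded in $\Omega$, for small $\varepsilon>0$ we have
\[
 \underline u\leq1,\qquad
 C_f\underline u^2\leq\varepsilon\gamma g\,r^{-2}\qquad\text{in }\Omega.
\]
Only finitely many sites belong to $\Omega$ at time $T$, and $u(T)>0$.
So we may also assume that $\underline u(T)\leq u(T)$. Where
$\underline u>0$, Proposition~\ref{prop:barriers} gives
\[
 \underline u_t-\Delta\underline u
 \leq a\underline u-C_f\underline u^2\leq f(\underline u).
\]
Lemma~\ref{lem:max}, with $w=\underline u-u$ and $K=L_f$, shows that
$u\geq\underline u$. By \eqref{eq:g} and \eqref{eq:F},
\begin{equation}\label{eq:edge}
 u(t,x)\geq c\,\omega(r)\qquad\text{if }r_1\leq r\leq t/4.
\end{equation}

\emph{Lower bound behind the front.} As in \cite[Section~7]{Hu}, we apply
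the hair-trigger effect from the moment the front passes a site. Suppose
that $r(t,x)\leq r_1$. Let $s\in[T,t]$ be the least time such that
$r(\cdot,x)\leq r_1$ on $[s,t]$. If $s>T$, then $r(s,x)=r_1\leq s/4$, and
\eqref{eq:edge} applies at $(s,x)$. If $s=T$, then $x$ lies in the finite
set $\{r(T,\cdot)\leq r_1\}$, on which $u(T,\cdot)>0$. In both cases
$u(s,x)\geq\eta$, with $\eta>0$ independent of $(t,x)$. By
Lemma~\ref{lem:trigger},
\[
 u(t,x)\geq\mu(t-s)\geq\inf\mu>0,
\]
which completes the proof of \eqref{eq:lower}. In both cases we also have
$r(s,x)\geq-aT$, and $|r_t(\cdot,x)|\leq B$ on $[s,t]$. Hence
$B(t-s)\geq-aT-r(t,x)$, and \eqref{eq:rear} follows from
$\mu(+\infty)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:directions}]
By Theorem~\ref{thm:two-sided}, there is $M>0$ such that, for $t\geq T$,
we have $u\geq1-\varepsilon$ where $\bar r\leq-M$ and $u\leq\varepsilon$
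where $\bar r\geq M$. Put $\Lambda:=(B/a)(M+B\rho+1)$. For large $t$,
uniformly in $e$, we have $m(t,e)\geq\Lambda$, and
Lemma~\ref{lem:r}(iii) with $\alpha_e\geq a/B$ gives
\[
 \pm\,\bar r\bigl(t,(m(t,e)\pm\Lambda)e\bigr)\geq M+B\rho.
\]
The conclusion follows, because $\bar r(t,se)$ is nondecreasing in
$s\geq0$ and $|\bar r(t,x)-\bar r(t,se)|\leq B\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
Apply Corollary~\ref{cor:directions} with $e=e_1$, $\rho=0$, and
$\varepsilon/2$ in place of $\varepsilon$. By Lemma~\ref{lem:r}(iv), this
gives \eqref{eq:width}. If $\varepsilon<\min\{\theta,1-\theta\}$, then
\eqref{eq:width} implies
$\lfloor m_d(t)-C_\varepsilon\rfloor\leq R_\theta(t)\leq
m_d(t)+C_\varepsilon$ for large $t$, which is \eqref{eq:bramson}.
\end{proof}

\section{Convergence to the critical wave}\label{sec:profiles}

For $X=(t,x)\in\R\times\Z^d$, put $\xi(X):=\lambda_*(x_1-c_*t)$. This
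function is additive in $X$.

\begin{lemma}\label{lem:liouville}
Let $V:\R\times\Z^d\to[0,1]$ solve $V_t=\Delta V+f(V)$. Suppose that, for
some $C_0\geq1$,
\begin{equation}\label{eq:trapped}
 C_0^{-1}\omega(\xi)\leq V\leq C_0\,\omega(\xi),\qquad
 \lim_{M\to\infty}\ \inf_{\xi\leq-M}V=1.
\end{equation}
Then $V(t,x)=\phi_*(x_1-c_*t+\beta)$ for some $\beta\in\R$.
\end{lemma}

\begin{proof}
Choose $\delta,\nu>0$ with $f'\leq-\nu$ on $[1-\delta,1]$. After a
translation in time, which only changes $C_0$, we may assume that
$V\geq1-\delta$ on $\{\xi\leq0\}$. By \eqref{eq:trapped} and
\eqref{eq:omega}, the values of $V$ at neighboring sites are comparable.
The equation then gives $|V_t|\leq C_1V$ for some $C_1$, so
\begin{equation}\label{eq:time}
 V(t+s,x)\leq\ee^{C_1|s|}V(t,x)\qquad(s\in\R).
\end{equation}
The same two relations provide $b>0$ such that
\begin{equation}\label{eq:half}
 V(X+Z)\leq\tfrac12V(X)\qquad\text{if }\xi(X)\geq0,\ \xi(Z)\geq b.
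\end{equation}

Call $Z\in\R\times\Z^d$ \emph{admissible} if $V(X+Z)\leq V(X)$ for all
$X$. It suffices to check this inequality for $\xi(X)\geq0$. Indeed,
suppose it holds there, and put $w:=V(\cdot+Z)-V$. Where $w>0$, both
values of $V$ lie in $[1-\delta,1]$, so $w_t\leq\Delta w-\nu w$.
Lemma~\ref{lem:max} gives $w(t)\leq\ee^{-\nu(t-t_0)}$, and we let
$t_0\to-\infty$. In particular, by \eqref{eq:half}, $Z$ is admissible
whenever $\xi(Z)\geq b$.

Now let $Z=(\tau,z)$ be admissible with $\xi(Z)>0$. We claim that
$(\tau',z)$ is admissible for $\tau'$ close to $\tau$. Put
$D:=V-V(\cdot+Z)\geq0$. Fix an integer $N$ with $N\xi(Z)\geq b$, and let
$s:=N|\tau|+1$. Given $X$ with $\xi(X)\geq0$, the point $Y:=X-(s,0)$ also
has $\xi(Y)\geq0$. By \eqref{eq:half} and \eqref{eq:time},
\[
 \sum_{k=0}^{N-1}D(Y+kZ)=V(Y)-V(Y+NZ)\geq\tfrac12V(Y)
 \geq\tfrac12\ee^{-C_1s}V(X).
\]
Each point $Y+kZ$ in the sum is strictly earlier than $X$, and its
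displacement from $X$ does not depend on $X$. So \eqref{eq:positivity}
bounds the sum by a constant multiple of $D(X)$. Hence there is
$\eta\in(0,1)$ with
\[
 V(X+Z)\leq(1-\eta)V(X)\qquad\text{whenever }\xi(X)\geq0.
\]
By \eqref{eq:time}, $(\tau',z)$ is admissible as soon as
$\ee^{C_1|\tau'-\tau|}(1-\eta)\leq1$. This proves the claim.

For fixed $z$, the admissible values of $\tau$ thus form a nonempty open
subset of the half-line $\{\tau:\xi(\tau,z)>0\}$. Admissibility is also
a closed condition on $\tau$. Hence every $Z$ with $\xi(Z)\geq0$ is
admissible; that is, $\xi(X)\leq\xi(X')$ implies $V(X)\geq V(X')$.
Therefore $V(t,x)=\phi(x_1-c_*t)$, where $\phi(s):=V(-s/c_*,0)$. This
function solves \eqref{eq:wave}. It is positive by \eqref{eq:trapped},
and it is less than one by \eqref{eq:positivity} for $1-V$. By uniqueness
of the wave, it is a translate of $\phi_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
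Let $\ell(t):=\lfloor m_d(t)\rfloor$. Since $0<u<1$, the equation
\[
 u(t,\ell(t)e_1)=\phi_*\bigl(\ell(t)-m_d(t)+\zeta(t)\bigr)
\]
defines a locally bounded function $\zeta$ on $[2,\infty)$. Note that
\begin{equation}\label{eq:increment}
 m_d(t+s)=m_d(t)+c_*s+o(1)\qquad(t\to\infty),
\end{equation}
uniformly for bounded $s$.

Let $t_n\to\infty$. Since $u_t$ is bounded, a subsequence of
$u(t_n+s,\ell(t_n)e_1+x)$ converges locally uniformly to a function
$V(s,x)$. Passing to the limit in the time-integrated equation shows that
$V$ is a solution on $\R\times\Z^d$. For fixed $(s,x)$,
Lemma~\ref{lem:r}(iii)--(iv) and \eqref{eq:increment} give
\[
 \bigl|r(t_n+s,\ell(t_n)e_1+x)-\xi(s,x)\bigr|\leq\lambda_*+o(1).
\]
So Theorem~\ref{thm:two-sided} and \eqref{eq:omega} imply
\eqref{eq:trapped}, and $V(s,x)=\phi_*(x_1-c_*s+\beta)$. Evaluation at
$(0,0)$ shows that $\ell(t_n)-m_d(t_n)+\zeta(t_n)\to\beta$ along the
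subsequence. Every sequence $t_n\to\infty$ has such a subsequence. Hence
$\zeta$ is bounded, and for every $L>0$,
\begin{equation}\label{eq:local}
 \lim_{t\to\infty}\ \sup_{|s|,\ |j-m_d(t)|,\ |y|\,\leq L}
 \bigl|u(t+s,j,y)-\phi_*(j-m_d(t)-c_*s+\zeta(t))\bigr|=0.
\end{equation}

Fix $\rho\geq0$ and $\varepsilon>0$, and let $|y|\leq\rho$. Take $L$
large, and then $t$ large. By Corollary~\ref{cor:directions} and the
boundedness of $\zeta$, both terms in \eqref{eq:tube} lie in
$[1-\varepsilon,1]$ for $0\leq j\leq m_d(t)-L$, and both lie in
$[0,\varepsilon]$ for $j\geq m_d(t)+L$. The remaining $j$ are covered by
\eqref{eq:local} with $s=0$. This proves \eqref{eq:tube}.

Next apply \eqref{eq:local} at the site $\ell(t)e_1$, once with $(t,s)$
and once with $(t+s,0)$. Uniformly for $|s|\leq S$, we get
\[
 \phi_*\bigl(\ell(t)-m_d(t)-c_*s+\zeta(t)\bigr)
 -\phi_*\bigl(\ell(t)-m_d(t+s)+\zeta(t+s)\bigr)\to0.
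\]
Both arguments stay bounded, and $\phi_*^{-1}$ is uniformly continuous on
compact subsets of $(0,1)$. So the difference of the arguments tends to
zero, and \eqref{eq:increment} gives \eqref{eq:slow}.

If $j_n\geq0$ and $u(t_n,j_n,0)\to\theta\in(0,1)$, then $j_n-m_d(t_n)$ is
bounded by \eqref{eq:width}. With $s=0$, \eqref{eq:local} gives
$j_n-m_d(t_n)+\zeta(t_n)\to\phi_*^{-1}(\theta)$. With $j=j_n+k$, it then
gives \eqref{eq:level}. Finally, signed permutations of the coordinates
preserve the equation and \eqref{eq:u0}, so the result holds along every
signed axis.
\end{proof}

\section{Weighted estimates}\label{sec:weighted}

In \cite{Hu}, the decay of a weighted mass is a step toward the upper
bound. Here it is a consequence of that bound. Together with
Corollary~\ref{cor:directions}, the next statement recovers
\cite[Theorem~1.3]{Hu}.

\begin{corollary}\label{cor:weighted}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. For all $t>0$ and all unit vectors
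$e$,
\[
 u(t,x)\leq C\,\omega\bigl(p_e\cdot(x-tv_e)+\kappa\log t\bigr),\qquad
 \sum_{x\in\Z^d}\ee^{p_e\cdot(x-tv_e)}u(t,x)\leq\frac C{\sqrt{1+t}}.
\]
\end{corollary}

\begin{proof}
Put $s:=t+T$ and $z:=x-sv_e$, so that
$|p_e\cdot z-p_e\cdot(x-tv_e)|\leq B^2T$. By \eqref{eq:tangent},
$r(s,x)=p_e\cdot z+\kappa\log s+E(z)$ with $E\geq0$. The first bound now
follows from \eqref{eq:shifted} and \eqref{eq:omega}.

The function $E$ is convex, and it vanishes at $0$ together with its
gradient. Since $D^2I\geq c\,\mathrm{Id}$ on $\{|v|\leq B+1\}$, we have
$E\geq c$ on $\{|z|=\sqrt s\}$. Hence $E\geq c(|z|/\sqrt s-1)$
everywhere, and $1+|r(s,x)|\leq C\sqrt s\,(1+E)$. Using
\eqref{eq:shifted} and $\omega(r)\leq(1+|r|)\ee^{-r}$, we obtain
\[
 \ee^{p_e\cdot z}u(t,x)\leq Cs^{1/2-\kappa}(1+E)\ee^{-E}
 \leq Cs^{-(d+1)/2}\ee^{-c|z|/\sqrt s}.
\]
The sum of the last exponential over $x\in\Z^d$ is at most $Cs^{d/2}$.
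\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPP}
E.~\'Alvarez, M.~Murillo-Arcila, R.~Ponce and J.~C. Pozo,
Logarithmic Bramson correction for Fisher--KPP equations on homogeneous
trees, arXiv:2609.33805 (2026).

\bibitem{AW}
D.~G. Aronson and H.~F. Weinberger,
Multidimensional nonlinear diffusion arising in population genetics,
\emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BerestyckiHamel}
H.~Berestycki and F.~Hamel,
Generalized travelling waves for reaction-diffusion equations,
\emph{Contemp. Math.} 446 (2007), 101--123.

\bibitem{BFRZ}
C.~Besse, G.~Faye, J.-M. Roquejoffre and M.~Zhang,
The logarithmic Bramson correction for Fisher--KPP equations on the
lattice $\Z$, \emph{Trans. Amer. Math. Soc.} 376 (2023);
arXiv:2206.04358.

\bibitem{BlanchetZhang}
J.~Blanchet and Z.~Zhang,
Tightness analysis of first passage times of $d$-dimensional branching
random walk, arXiv:2410.02635 (2024).

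\bibitem{Bramson}
M.~Bramson,
Convergence of solutions of the Kolmogorov equation to travelling waves,
\emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{ChenFuGuo}
X.~Chen, S.-C. Fu and J.-S. Guo,
Uniqueness and asymptotics of traveling waves of monostable dynamics on
lattices, \emph{SIAM J. Math. Anal.} 38 (2006), 233--258.

\bibitem{ChenGuo}
X.~Chen and J.-S. Guo,
Uniqueness and existence of traveling waves for discrete quasilinear
monostable dynamics, \emph{Math. Ann.} 326 (2003), 123--146.

\bibitem{Ducrot}
A.~Ducrot,
On the large time behaviour of the multi-dimensional Fisher--KPP equation
with compactly supported initial data, \emph{Nonlinearity} 28 (2015),
1043--1076.

\bibitem{Gartner}
J.~G\"artner,
Location of wave fronts for the multi-dimensional KPP equation and
Brownian first exit densities, \emph{Math. Nachr.} 105 (1982), 317--351.

\bibitem{Graham}
C.~Graham,
The Bramson correction for Fisher--KPP equations with nonlocal diffusion,
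arXiv:2005.04524 (2020).

\bibitem{HNRR}
F.~Hamel, J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik,
A short proof of the logarithmic Bramson correction in Fisher--KPP
equations, \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{Hu}
Y.~Hu,
Bramson correction and convergence to the critical wave for Fisher--KPP
equations on $\Z^d$, arXiv:2609.10143 (2026).

\bibitem{HuWang}
Y.~Hu and Z.~Wang,
Logarithmic upper bounds and axial front selection for spatially periodic
lattice Fisher--KPP equations, arXiv:2610.06381 (2026).

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University
Press, 2010.

\bibitem{RRR}
J.-M. Roquejoffre, L.~Rossi and V.~Roussier-Michon,
Sharp large time behaviour in $N$-dimensional Fisher--KPP equations,
\emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7265--7290.

\bibitem{Shabani}
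B.~Shabani,
Logarithmic Bramson correction for multi-dimensional periodic Fisher--KPP
equations, arXiv:1910.08178 (2019).

\end{thebibliography}

\end{document}
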